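\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\conf}[1]{\langle #1\rangle}

\title{A Short Proof of the Pipe and Periodicity Theorems\\
for Poorman Discrete-Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{poorman discrete-bidding game}, two players with integer budgets
repeatedly bid for the right to move a token on a graph, and every winning bid
is lost to the bank. The \emph{threshold budget} is the least amount with which
Player~1 can force the token to a target, as a function of his opponent's
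budget. Avni, Meggendorfer, Sadhukhan, Tkadlec, and \v{Z}ikeli\'c proved that on
DAGs this function stays within a constant of a line and is eventually
periodic. We derive both theorems, as well as the existence of thresholds, from
one inequality that names the winner and has one player's budget on each side.
The proof gives explicit values for the period and for the point where it
starts. They are computable with linearly many arithmetic operations, and we
show that their binary length can be unavoidably exponential.
\end{abstract}

\section{Introduction}

A \emph{bidding game}~\cite{LLPSU99} is a two-player game on a graph in which an
auction decides, in each turn, who moves the token. The winning bid goes to the
opponent under \emph{Richman} rules and to the bank under \emph{poorman} rules.
With \emph{continuous} bidding, budgets are real numbers, and each vertex $v$
has a \emph{threshold ratio} $\rho_v$ of budgets above which Player~1 wins. With
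\emph{discrete} bidding, all amounts are integers. Develin and
Payne~\cite{DP10} studied discrete Richman games and the recurrence that their
thresholds satisfy. Determinacy for richer objectives was obtained by a
technique called \emph{local determinacy}~\cite{AAH21}, which was recently
extended to many players~\cite{AM26}.

Discrete poorman games were introduced by Avni et al.~\cite{AMSTZ23}. Let
$T_v(B)$ be the least budget with which Player~1 wins from $v$ against budget
$B$, and let $d_v$ be the length of a longest path from $v$. After showing that
thresholds exist, they prove two main theorems on DAGs.
\begin{itemize}
\item The \emph{Pipe theorem}: $\rho_v(B-d_v)\le T_v(B)\le\rho_vB$. The upper
bound also holds on graphs with cycles.
\item The \emph{Periodicity theorem}: there are integers $p\ge1$, $q$, and $K$
with $T_v(B+p)=T_v(B)+q$ for all $B\ge K$. The theorem also asserts that these
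integers are computable in polynomial time.
\end{itemize}
Their proof has three separate parts. Existence of thresholds comes from bidding
matrices, an auxiliary turn-based game, and two results of~\cite{AAH21}. The
Pipe theorem comes from simulating memoryless continuous strategies, once for
each player. Periodicity comes from a geometric construction that chains period
vectors along two threshold curves.

We replace all three by one comparison. Let $L_v(A)$ be the least budget with
which Player~2 wins from $v$ against budget $A$. With $u$ ranging over the
neighbors of $v$, Player~1 wins from $v$ with budget $A$ against $B$ if and only
if
\begin{equation}\label{eq:main}
B+\min_u T_u(B)\;\le\;A+\min_u L_u(A).
\end{equation}
The left side depends only on $B$, and the right side only on $A$.

\begin{example}\label{ex:intro}
Let $t$ be the target and $s$ a losing sink. Suppose that $x$ has neighbors
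$t,s$, that $y$ has neighbors $x,s$, and that $v$ has neighbors $x,y$. Player~1
must win one bidding from $x$ and two from $y$, so $T_x(B)=B$ and $T_y(B)=2B$.
Equivalently, $L_x(A)=A+1$ and $L_y(A)=\lfloor A/2\rfloor+1$. At $v$,
inequality~\eqref{eq:main} reads
\[
2B\le A+\lfloor A/2\rfloor+1.
\]
Ignoring the constant and the rounding gives the slope $A/B=4/3$. Adding $3$ to
$B$ and $4$ to $A$ raises both sides by $6$, so $T_v(B+3)=T_v(B)+4$. Our general
proofs are these same two observations.
\end{example}

\subsubsection*{Our Contribution}

\paragraph{Existence of thresholds.}
We prove~\eqref{eq:main} directly from the rules, on every graph
(Lemma~\ref{lem:compare}). The same few lines prove determinacy.

\paragraph{Threshold budgets in DAGs.}
Substituting linear bounds into~\eqref{eq:main} gives the Pipe theorem, with
$d_v-1$ in place of $d_v$ (Theorem~\ref{thm:pipe}). Shifting both sides
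of~\eqref{eq:main} by the same amount gives the Periodicity theorem, with
$K=(d_v+1)^2p$ (Theorem~\ref{thm:period}). We use no result of~\cite{AMSTZ23}.
The only fact about bidding games that we import is the classical equation for
the continuous ratios.

Several ingredients have earlier sources. A geometric form
of~\eqref{eq:main}, comparing a horizontal with a vertical distance, occurs
inside the periodicity proof of~\cite{AMSTZ23}. That proof also discards
neighbors of non-extremal ratio, as we do, and for two neighbors of distinct
ratios its recursion for the period agrees with ours. What we add is to track
both players' thresholds, so that the variables separate, and to deduce
everything from the separated form. Adding the argument to a monotone function
and to its inverse, as in $B+T_u(B)$ and $A+L_u(A)$, is the device of Lambek and
Moser~\cite{LM54} for complementary sequences. We do not need their theorem.

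\paragraph{Computing the period.}
The polynomial-time assertion depends on the model of computation. We prove it
when arithmetic operations are counted (Theorem~\ref{thm:algo}). If the output
must be written in binary, it is false: every period may have exponentially many
bits (Proposition~\ref{prop:bits}).

\section{Preliminaries}

A game is a finite directed graph $(V,E)$ with two leaves, the \emph{target} $t$
and the \emph{sink} $s$, at which the play stops. All other vertices are called
\emph{inner}, and each has a path to $t$ and a path to $s$. The out-neighbors of
$v$ form the set $N(v)$.

In a \emph{configuration} $\conf{v,A,B}$, the token is on $v$, Player~1 (he) has
budget $A\in\Nat$, and Player~2 (she) has budget $B\in\Nat$, where
$0\in\Nat$. At an inner vertex, the players simultaneously name a neighbor and
an integer bid between $0$ and their own budget. The higher bidder pays that bid
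to the bank and moves the token to the neighbor he or she named. Ties go to
Player~1. He wins a play if it reaches $t$, and otherwise she wins it. A player
\emph{wins from} a configuration if some pure strategy wins every play from it.
Strategies may depend on the history. As usual for reachability objectives,
restricting to positional strategies would not change the winner.

\begin{definition}[Threshold budgets]
Call a configuration \emph{good} if Player~1 wins from it, and \emph{bad}
otherwise. With $\min\emptyset=\infty$, put
\[
T_v(B)=\min\{A:\conf{v,A,B}\text{ is good}\},\qquad
L_v(A)=\min\{B:\conf{v,A,B}\text{ is bad}\}.
\]
\end{definition}

Thus $T_t=L_s=0$ and $T_s=L_t=\infty$. A good configuration stays good if $A$
grows or $B$ shrinks, since Player~1 can play as if nothing had changed. Hence
\[
\conf{v,A,B}\text{ is good}\iff A\ge T_v(B)\iff B<L_v(A).
\]

\paragraph{Continuous bidding.}
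When budgets and bids are real, the \emph{threshold ratio} $\rho_v\in[0,\infty]$
is the number such that Player~1 wins from $v$ if $A/B>\rho_v$ and Player~2 wins
if $A/B<\rho_v$. We use $1/0=\infty$ and $1/\infty=0$. Consider the functions
$r\colon V\to[0,\infty]$ with $r_t=0$ and $r_s=\infty$. Define an operator
$\Phi$ on them by setting, for inner $v$,
\[
\Phi(r)_v=\frac{1+r_v^-}{1+1/r_v^+},\qquad\text{where}\quad
r_v^-=\min_{u\in N(v)}r_u,\quad r_v^+=\max_{u\in N(v)}r_u.
\]

\begin{theorem}[\cite{LLPSU99}; see also {\cite[Section~3]{AHI18}}]
\label{thm:cont}
Threshold ratios exist, and $\rho$ is the unique fixed point of $\Phi$.
\end{theorem}

The cited papers state this in terms of the share $\rho_v/(1+\rho_v)$. If an
inner vertex had ratio $0$ or $\infty$, all its neighbors would have the same
ratio. Since both leaves are reachable, $0<\rho_v<\infty$ for inner $v$, and
therefore also $\rho_v^-<\infty$ and $\rho_v^+>0$.

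\section{Existence of Thresholds}

In this section the graph is arbitrary. For an inner vertex $v$, write
\[
F_v(B)=B+\min_{u\in N(v)}T_u(B),\qquad
G_v(A)=A+\min_{u\in N(v)}L_u(A).
\]

\begin{lemma}[Comparison lemma]\label{lem:compare}
For inner $v$, Player~1 wins from $\conf{v,A,B}$ if $F_v(B)\le G_v(A)$, and
Player~2 wins otherwise.
\end{lemma}

\begin{proof}
The \emph{surplus} of a player is the most that he or she can afford to pay for
the move:
\[
a=A-\min_{u\in N(v)}T_u(B),\qquad b=B-\min_{u\in N(v)}L_u(A).
\]
Take any neighbor $u$. If $\conf{u,A,B}$ is good then $a\ge0$, and if it is bad
then $b\ge0$. So the larger surplus is a legal bid for its owner. Also,
$a\ge b$ is equivalent to $F_v(B)\le G_v(A)$.

Suppose $a\ge b$. Player~1 bids $a$ and names a neighbor $u$ minimizing
$T_u(B)$. If he wins the bidding, he reaches $u$ with budget $T_u(B)$. If not,
Player~2 pays more than $a\ge b$ and keeps less than $\min_uL_u(A)$. In both
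cases the next configuration is good, so $\conf{v,A,B}$ is good.

Suppose $b>a$. Player~2 bids $b$ and names a neighbor $u$ minimizing $L_u(A)$.
If she wins the bidding, she reaches $u$ with budget $L_u(A)$. If not, Player~1
pays at least $b>a$ and keeps less than $\min_uT_u(B)$. Whatever he does, the
next configuration is bad, so $\conf{v,A,B}$ is bad.

Thus $b>a$ at every bad configuration on an inner vertex. By always acting as
above, Player~2 keeps the play in bad configurations, so it never reaches $t$.
\end{proof}

In particular, the game is determined: Player~2 wins from every bad
configuration. So $T_v$ is the threshold budget in the sense of~\cite{AMSTZ23},
and $L_v$ is its counterpart for Player~2.

\section{Threshold Budgets on DAGs}

When the graph is a DAG, $d_v$ denotes the number of edges on a longest path
from $v$ to a leaf. Thus $d_t=d_s=0$, and $d_u\le d_v-1$ for $u\in N(v)$.

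\subsection{Comparing Discrete and Continuous Thresholds}

\begin{theorem}[Pipe theorem]\label{thm:pipe}
In a game on a DAG, for all $A,B\in\Nat$,
\begin{align*}
\rho_v(B+1-d_v)&\le T_v(B)\le\rho_vB &&(v\ne s),\\
(A+1)/\rho_v&\le L_v(A)\le A/\rho_v+d_v &&(v\ne t).
\end{align*}
The bounds $T_v(B)\le\rho_vB$ and $L_v(A)\ge(A+1)/\rho_v$ hold on every graph.
\end{theorem}

\begin{proof}
\emph{The bounds for every graph.}
Let $r_v$ be the supremum of $(A+1)/B$ over the bad configurations
$\conf{v,A,B}$, so that $r_t=0$ and $r_s=\infty$. By this definition,
\[
L_u(A)\ge(A+1)/r_u,\qquad\text{and}\qquad T_u(B)\le r_uB\ \text{ if }r_u<\infty.
\]
It therefore suffices to prove $r\le\rho$. Let $v$ be inner with
$r_v^-<\infty$. If $\conf{v,A,B}$ is bad, Lemma~\ref{lem:compare} and
integrality give
\[
(A+1)(1+1/r_v^+)\le G_v(A)+1\le F_v(B)\le(1+r_v^-)B.
\]
Hence $r_v\le\Phi(r)_v$, which also holds trivially when $r_v^-=\infty$. The
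operator $\Phi$ is monotone. By the Knaster--Tarski theorem~\cite{Tar55}, every
$r$ with $r\le\Phi(r)$ lies below its greatest fixed point, which is $\rho$ by
Theorem~\ref{thm:cont}. (On a DAG, this last step is just induction from the
leaves.)

\emph{The bounds for DAGs.}
We prove the other two bounds by induction on $d=d_v$. They hold at the leaves.
For inner $v$, both follow once we show that every good configuration
$\conf{v,A,B}$ satisfies $A\ge\rho_v(B+1-d)$. We may assume $B+1-d>0$. By
induction, every neighbor $u$ has $T_u(B)\ge\rho_v^-(B+1-d)$, and a neighbor of
ratio $\rho_v^+$ has $L_u(A)\le A/\rho_v^++d-1$. Lemma~\ref{lem:compare} gives
\[
B+\rho_v^-(B+1-d)\le F_v(B)\le G_v(A)\le A+A/\rho_v^++d-1.
\]
That is, $(1+\rho_v^-)(B+1-d)\le(1+1/\rho_v^+)A$, which is the claim because
$\rho=\Phi(\rho)$.
\end{proof}

\subsection{Eventual Periodicity}

We assign to each vertex of a DAG a pair $(p_v,q_v)$, and write $m_v=p_v+q_v$.
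The leaves get $(p_t,q_t)=(1,0)$ and $(p_s,q_s)=(0,1)$. For inner $v$, put
\begin{equation}\label{eq:pq}
M_v=\prod_{u\in N(v)}m_u,\qquad
p_v=\frac{M_v}{1+\rho_v^-},\qquad
q_v=\frac{M_v}{1+1/\rho_v^+}.
\end{equation}
Since $\rho=\Phi(\rho)$, we have $\rho_v=q_v/p_v$ at every vertex. Hence, for
$u\in N(v)$,
\begin{equation}\label{eq:mult}
p_v=\frac{M_v}{m_u}\,p_u\quad\text{if }\rho_u=\rho_v^-,\qquad\qquad
q_v=\frac{M_v}{m_u}\,q_u\quad\text{if }\rho_u=\rho_v^+.
\end{equation}
By induction, $p_v$ and $q_v$ are positive integers for inner $v$.

\begin{theorem}[Periodicity theorem]\label{thm:period}
For every vertex $v$ of a game on a DAG,
\begin{align*}
T_v(B+p_v)&=T_v(B)+q_v &&\text{for all }B\ge(d_v+1)^2p_v,\\
L_v(A+q_v)&=L_v(A)+p_v &&\text{for all }A\ge(d_v+1)^2q_v.
\end{align*}
\end{theorem}

\begin{proof}
We use induction on $d_v$. The leaves are immediate. Let $v$ be inner, drop the
subscript $v$ from $d,p,q,M,F,G,\rho^\pm$, and let $B\ge d^2p$ and $A\ge d^2q$.

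\emph{Only extremal neighbors matter.}
Let $u,w\in N(v)$ with $\rho^-=\rho_u<\rho_w$ and $w\ne s$. Then
$\rho_w-\rho_u\ge1/(p_up_w)$, and $p\ge p_uq_w$ by~\eqref{eq:mult}. So
Theorem~\ref{thm:pipe} gives
\[
T_w(B)-T_u(B)\ge(\rho_w-\rho_u)B-d\rho_w\ge\frac{B-d\,p_uq_w}{p_up_w}\ge0.
\]
Likewise, if $\rho^+=\rho_u>\rho_w$ and $w\ne t$, then $q\ge q_uq_w$ and
\[
L_w(A)-L_u(A)\ge(1/\rho_w-1/\rho_u)A-d\ge\frac{A}{q_uq_w}-d\ge0.
\]
Recall that $T_s=L_t=\infty$. Throughout our range of budgets, the minimum in
$F$ can thus be restricted to neighbors of ratio $\rho^-$, and the minimum in
$G$ to neighbors of ratio $\rho^+$.

\emph{Both sides shift by $M$.}
Let $u$ be a neighbor of ratio $\rho^-$. Since $B\ge d^2p\ge(d_u+1)^2p_u$, the
induction hypothesis says that each increase of $B$ by $p_u$ raises $B+T_u(B)$
by $m_u$. By~\eqref{eq:mult}, an increase by $p$ raises it by $M$. In the same
way, for a neighbor $u$ of ratio $\rho^+$, increasing $A$ by $q$ raises
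$A+L_u(A)$ by $M$. Therefore
\[
F(B+p)=F(B)+M,\qquad G(A+q)=G(A)+M.
\]
By Lemma~\ref{lem:compare}, the configurations $\conf{v,A,B}$ and
$\conf{v,A+q,B+p}$ have the same winner whenever $B\ge d^2p$ and $A\ge d^2q$.

If $B\ge(d+1)^2p$, Theorem~\ref{thm:pipe} gives
$T_v(B)\ge(q/p)(B-d)>d^2q$. So we may take both $A=T_v(B)$ and $A=T_v(B)-1$,
which shows $T_v(B+p)=T_v(B)+q$. If $A\ge(d+1)^2q$, then $L_v(A)>Ap/q\ge d^2p$.
Taking $B=L_v(A)$ and $B=L_v(A)-1$ shows $L_v(A+q)=L_v(A)+p$.
\end{proof}

\section{Computing the Period}

\begin{theorem}\label{thm:algo}
On a DAG, the numbers $p_v$, $q_v$, and $(d_v+1)^2p_v$ can be computed for all
vertices with $O(|E|)$ integer additions, multiplications, exact divisions, and
comparisons. The numbers used at an inner vertex $v$ have $O(\ell_v)$ bits,
where $\ell_v$ counts the inner nodes of the tree obtained by unfolding the DAG
from $v$.
\end{theorem}

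\begin{proof}
Visit the vertices in reverse topological order. At $v$, compute $d_v$ and
$M_v$, find the least and greatest ratio $q_u/p_u$ among the neighbors by
cross-multiplication, and apply~\eqref{eq:mult}. This takes $O(|N(v)|)$
operations. For the sizes, \eqref{eq:pq} gives $m_v\le2\prod_{u\in N(v)}m_u$,
so $m_v\le2^{\ell_v}$ by induction. Also $M_v\le 2^{\ell_v}$ and
$d_v\le\ell_v$.
\end{proof}

On trees and on DAGs of bounded depth, the algorithm is thus polynomial in bit
operations as well. On general DAGs no algorithm is, because the output can be
too long.

\begin{proposition}\label{prop:bits}
For every $k\ge0$, there is a game on a DAG with $2k+3$ vertices and an inner
vertex $v$ with the following property. If $p\ge1$ and $T_v(B+p)=T_v(B)+q$ for
all large $B$, then $p\ge2^{2^k-1}$.
\end{proposition}

\begin{proof}
We iterate Example~\ref{ex:intro}. Let $N(x_0)=\{t,s\}$, and for $0\le i<k$ let
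$N(y_i)=\{x_i,s\}$ and $N(x_{i+1})=\{x_i,y_i\}$. Write $\rho_{x_i}=a_i/b_i$ in
lowest terms. Theorem~\ref{thm:cont} gives $a_0=b_0=1$,
$\rho_{y_i}=1+\rho_{x_i}$, and
\[
\rho_{x_{i+1}}=\frac{(1+\rho_{x_i})^2}{2+\rho_{x_i}}
=\frac{(a_i+b_i)^2}{b_i(a_i+2b_i)}.
\]
This fraction is reduced, since $a_i+b_i$ is coprime to both $b_i$ and
$a_i+2b_i$. Hence $2b_{i+1}\ge(2b_i)^2$, and so $2b_k\ge2^{2^k}$. For $v=x_k$,
Theorem~\ref{thm:pipe} forces $q/p=\lim_{B\to\infty}T_v(B)/B=a_k/b_k$, so $b_k$
divides $p$.
\end{proof}

\section{Conclusion}

The winner of a poorman discrete-bidding game is the player with the larger
surplus. Once this comparison is written with one budget on each side,
determinacy is immediate, the Pipe theorem is two substitutions, and periodicity
is a common shift of the two sides.

The comparison lemma also holds on graphs with cycles, where periodicity can
fail and where Avni et al.~\cite{AMSTZ23} conjecture that
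$\rho_vB-T_v(B)=O(\log B)$. It would be interesting to know whether the lemma
helps with that conjecture.

\end{document}
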